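# A short proof that the Morse index of radial solutions of Hénon–Schrödinger systems tends to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Weth and Zhang proved that the Morse index of nontrivial radial solutions of $-\Delta U+MU=|x|^\alpha\nabla F(U)$ in the unit ball tends to infinity as $\alpha\to\infty$. Their proof uses blow-up analysis and a Liouville theorem. We give a direct one-page proof of the full theorem, using the radial Pohozaev identity, one integration by parts, and test functions $hU$ with $h$ a harmonic polynomial. The proof gives an explicit lower bound of order $\alpha^{N-1}$, which depends only on $N$, $\alpha$ and the degree of homogeneity of $F$.

## 1. Introduction

Let $\Omega$ be the unit ball of $\mathbb R^N$, $N\ge2$. Let $n\ge1$, $p>2$ and $\alpha>0$. We consider solutions $U\in C^2(\overline\Omega,\mathbb R^n)$ of

$$
-\Delta U+MU=|x|^\alpha\,\nabla F(U)\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega. \tag{1}
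$$

Throughout we assume that

* $M$ is a constant, symmetric, positive semidefinite $n\times n$ matrix;
* $F\in C^2(\mathbb R^n)$, $F(tz)=t^pF(z)$ for $t>0$, and $F(z)>0$ for $z\ne0$.

The Morse index $\operatorname{ind}(U)$ is the number of negative Dirichlet eigenvalues, counted with multiplicity, of the linearized operator

$$
L=-\Delta+M-|x|^\alpha D^2F(U).
$$

The main theorem of Lou, Weth and Zhang is the following.

**Theorem A** ([7, Theorem 1.1]). *Let $\mu,\mu_1,\mu_2\ge0$, and suppose that either*

1. *$n=1$, $M=\mu$ and $F(u)=|u|^p/p$, or*
2. *$n=2$ and $M=\operatorname{diag}(\mu_1,\mu_2)$.*

*Then the infimum of $\operatorname{ind}(U)$ over all nontrivial radial solutions of (1) tends to infinity as $\alpha\to\infty$.*

We prove a quantitative statement that contains both cases.

**Theorem 1.** *Let $\alpha\ge N(p-2)/2$, and put*

$$
\Lambda=\frac{(p-2)(N+\alpha)}{p^2-p+2},\qquad k=\lceil\Lambda\rceil .
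$$

*Then every nontrivial radial solution $U$ of (1) satisfies*

$$
\operatorname{ind}(U)\ \ge\ d:=\binom{k+N-2}{N-1}+\binom{k+N-3}{N-1}\ \ge\ \frac{\Lambda^{N-1}}{(N-1)!}.
$$

Theorem A follows at once, because $\Lambda$ does not depend on $U$ and tends to infinity with $\alpha$.

### Previous results

The proof in [7] is, to our knowledge, the only earlier proof of Theorem A in full. It argues by contradiction. The problem is transformed to a half-line, and local a priori bounds are obtained from a doubling lemma, a blow-up argument and a Liouville theorem. A limit system is then analysed with the help of a Pohozaev-type estimate. The proof also needs the asymptotics of eigenfunctions on the half-line. It gives no rate of growth.

More is known for scalar equations with $M=0$.

* For sign-changing radial solutions, explicit lower bounds were proved by Moreira dos Santos and Pacella [8] for $N=2$, and by Amadori and Gladiali [1] for $N\ge2$. They allow general nonlinearities, but give no growth for positive solutions.
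* For the pure power with $N\ge3$, Kübler and Weth [6] found the spectral asymptotics as $\alpha\to\infty$ of the solution with a given number of nodal domains. Da Silva and Moreira dos Santos obtained lower bounds and monotonicity of the index for $N=2$ in [3], and for $N\ge3$ and large $\alpha$ in [4]. The papers [4, 6] include positive solutions and rely on convergence to a limit problem.
* The closest work is that of Du [5, Lemma 3.1(i)], on the positive radial solution of $-\Delta u=|x|^\alpha u^{p-1}$. Du combines a monotone Pohozaev function with the test function $r^\ell u^{p/2}$ to find a negative eigenvalue for every angular degree $\ell\le (p-2)(N+\alpha)/(2p)$. In that special case, this range of $\ell$ is larger than ours. The argument uses $u>0$ and $u'<0$, and does not treat sign-changing solutions, mass terms or systems.

### What is new

We give one elementary computation that covers equations and systems, positive and sign-changing solutions, and all $M\ge0$ and $N\ge2$. It needs no compactness argument, limit problem, a priori bound, nodal information or distinction of cases. As far as we know, the explicit bound is also new for systems and for $M\neq0$.

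Two ingredients have precedents. The function $P$ below is the radial form of Pohozaev's identity [9]; in the setting of [5] it is a constant multiple of the function used there. Testing the second variation with the solution times a spherical harmonic goes back, for the Hénon equation, to Smets, Su and Willem [10].

The simplification comes from testing with $hU$, where $h$ is a homogeneous harmonic *polynomial*. This function is $C^2$ at the origin and at the zeros of $U$. Moreover, the only unfavourable term in its second variation is a multiple of $U\cdot U'/r$, and the inequality $P\ge0$ controls exactly this term.

## 2. Proof of Theorem 1

Write $U=U(r)$ with $r=|x|$, and let primes denote derivatives in $r$. Put

$$
c=\frac{N+\alpha}{p},\qquad f=r^\alpha F(U),\qquad m=MU\cdot U,\qquad g=-\frac{2\,U\cdot U'}{r}.
$$

The hypothesis on $\alpha$ says that $2c\ge N$. We have $m\ge0$, $f\ge0$ and $f\not\equiv0$. The function $g$ is bounded, since $U\in C^2$ and $U'(0)=0$. Euler's identities for the homogeneous function $F$ give

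$$
r^\alpha\,\nabla F(U)\cdot U=pf,\qquad r^\alpha\,D^2F(U)U\cdot U=p(p-1)f. \tag{2}
$$

**Step 1: the Pohozaev inequality.** Equation (1) reads

$$
U''+\frac{N-1}{r}\,U'=MU-r^\alpha\nabla F(U).
$$

Taking the scalar product with $U$ and with $2U'$, respectively, we get

$$
\big(r^{N-1}\,U\cdot U'\big)'=r^{N-1}\big(|U'|^2+m-pf\big), \tag{3}
$$

$$
\big(|U'|^2-m+2f\big)'=\frac2r\,\big(\alpha f-(N-1)|U'|^2\big). \tag{4}
$$

Define

$$
P(r)=r^N\big(|U'|^2-m+2f\big)+2c\,r^{N-1}\,U\cdot U'.
$$

We differentiate using (3) and (4). The terms containing $f$ cancel because $cp=N+\alpha$, which leaves

$$
P'=r^{N-1}\Big[(2c-N+2)\,|U'|^2+(2c-N)\,m\Big]\ge0 .
$$

Since $P(0)=0$, we have $P\ge0$. Dividing by $r^N$ and using $m\ge0$, we obtain

$$
|U'|^2+m\ \ge\ cg-2f\qquad\text{on }(0,1]. \tag{5}
$$

**Step 2: one integration.** Let $\ell$ be an integer with $0\le\ell<\Lambda$. The condition $\ell<\Lambda$ is equivalent to

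$$
(p+2)\,\ell<p(p-2)(c-\ell). \tag{6}
$$

In particular $c-\ell>0$. By (3) and (5),

$$
\begin{aligned}
\big(r^{2\ell+N-1}\,U\cdot U'\big)'
&=r^{2\ell+N-1}\big(|U'|^2+m-pf-\ell g\big)\\
&\ge r^{2\ell+N-1}\big((c-\ell)g-(p+2)f\big).
\end{aligned}
$$

The left side has integral zero over $(0,1)$, because $U(1)=0$. Hence

$$
\int_0^1 g\,r^{2\ell+N-1}\,dr\le\frac{p+2}{c-\ell}\int_0^1 f\,r^{2\ell+N-1}\,dr .
$$

The integral on the right is positive, so (6) yields

$$
q_\ell:=\int_0^1\big(\ell g-p(p-2)f\big)\,r^{2\ell+N-1}\,dr<0. \tag{7}
$$

**Step 3: the test functions.** Let $h$ be a homogeneous harmonic polynomial of degree $\ell$. Since $\Delta h=0$ and $\partial_rh=\ell h/r$, the product rule gives

$$
L(hU)=h\,LU-\frac{2\ell}{r}\,h\,U'.
$$

By (1) and (2), $U\cdot LU=pf-p(p-1)f=-p(p-2)f$. Therefore

$$
U\cdot L(hU)=\big(\ell g-p(p-2)f\big)\,h. \tag{8}
$$

We use two textbook facts [2, Chapter 5]. Homogeneous harmonic polynomials of different degrees are orthogonal in $L^2(S^{N-1})$. Those of degree $\ell$ form a space of dimension $\binom{\ell+N-1}{N-1}-\binom{\ell+N-3}{N-1}$, where the second term is zero for $\ell\le1$.

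The sum of these dimensions over $0\le\ell\le k-1$ telescopes to $d$. So there are homogeneous harmonic polynomials $h_1,\dots,h_d$, of degrees $\ell_1,\dots,\ell_d<\Lambda$, that are orthonormal in $L^2(S^{N-1})$. Each $h_jU$ lies in $C^2(\overline\Omega,\mathbb R^n)$ and vanishes on $\partial\Omega$. Integrating (8) in polar coordinates gives

$$
\begin{aligned}
\int_\Omega h_iU\cdot L(h_jU)\,dx
&=\int_{S^{N-1}}h_ih_j\,d\sigma\int_0^1\big(\ell_jg-p(p-2)f\big)\,r^{\ell_i+\ell_j+N-1}\,dr\\
&=\delta_{ij}\,q_{\ell_j}.
\end{aligned}
$$

By (7), this $d\times d$ matrix is negative definite. Thus the functions $h_jU$ span a $d$-dimensional space on which the quadratic form of $L$ is negative definite. The min–max principle gives $\operatorname{ind}(U)\ge d$. Finally,

$$
d\ \ge\ \frac{k(k+1)\cdots(k+N-2)}{(N-1)!}\ \ge\ \frac{\Lambda^{N-1}}{(N-1)!}.\qquad\blacksquare
$$

## 3. Remarks

**The dimension formula is not needed for Theorem A.** The polynomials $\operatorname{Re}(x_1+ix_2)^\ell$ with $0\le\ell<\Lambda$ are homogeneous and harmonic. They are orthogonal on the sphere, because the functions $\cos\ell\theta$ are orthogonal on $(0,2\pi)$. Using only these in Step 3 already gives $\operatorname{ind}(U)\ge\Lambda$.

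**Explicit symmetry breaking.** Suppose that $(N-2)p<2N$. A ground state of (1) is a minimizer of the energy on the Nehari manifold. It is standard that ground states are classical solutions of Morse index one. If $\Lambda>1$, Theorem 1 gives $\operatorname{ind}(U)\ge N+1$ for every nontrivial radial solution. Hence no ground state is radial when

$$
\alpha\ge\frac{N(p-2)}2\qquad\text{and}\qquad N+\alpha>p+1+\frac4{p-2}.
$$

This is [7, Corollary 1.2] with an explicit threshold that is independent of $F$ and $M$. For cubic systems ($p=4$) in dimension $N=2$ or $3$, the condition is simply $\alpha>7-N$.

**The exponent $N-1$ cannot be increased in general.** Let $N\ge3$, and let $u_\alpha$ be the positive radial solution of the Dirichlet problem for $-\Delta u=|x|^\alpha u^{p-1}$. By [6, Proposition 1.2 and Theorem 1.3], its index is the total dimension of the spaces of spherical harmonics whose degree satisfies $\ell(\ell+N-2)<\nu(\alpha)$. Here $\nu(\alpha)/\alpha^2$ has a finite positive limit. Thus $\operatorname{ind}(u_\alpha)$ is of order exactly $\alpha^{N-1}$.
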